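\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\CA}{\mathcal A}
\newcommand{\CK}{\mathcal K}

\title{On Severi varieties of hyperbolic plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the connected components of the space of irreducible hyperbolic plane curves of any given degree and geometric genus.
\end{abstract}

\section{Introduction}

\begin{convention}
Plane curves are projective, reduced and defined over $\RR$. Their singular points and irreducible components are taken over $\mathbb C$. The genus of a curve is that of its normalization, and spaces of curves carry the classical topology.
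\end{convention}

Harris \cite{Ha} proved that complex irreducible plane curves of degree $d$ and genus $g$ form an irreducible family, as Severi had claimed. Analogous theorems now exist for Hirzebruch surfaces \cite{Ty}, in positive characteristic \cite{CHT}, and for curve germs and symplectic curves \cite{Sh,LLS}. Over $\RR$ the corresponding problem is to find the connected components of the family. It contains the rigid isotopy classification of smooth curves, and is understood mainly in low degree; see \cite{Jo} for nodal sextics. Singular curves of all degrees have been treated in certain extremal families, such as the Harnack curves of Kenyon and Okounkov \cite{KO} and the curves associated with maximally writhed links by Mikhalkin and Orevkov \cite{MO}. In those families the normalization has $g+1$ real circles.

A curve is \emph{hyperbolic} with respect to a real point $e$ off the curve if every real line through $e$ meets it only in real points. These are the spectral curves of pencils of real symmetric matrices \cite{HV}. Nuij \cite{Nu} showed in 1968 that the smooth hyperbolic curves of given degree form a connected space. For a singular curve, projection from $e$ maps the real circles of the normalization onto $\RR\PP^1$ with certain degrees. They form a partition $\lambda=(d_1,\dots,d_r)$ of $d$, which we call the \emph{type}. Abstract coverings of this kind are classified up to deformation by $g$ and $\lambda$, by work of Natanzon \cite{Na}, and the partitions occurring on a fixed curve were studied by Kummer and Shaw \cite{KS}. Natanzon's theorem does not answer the question for plane curves: once $g>d-2$, the Riemann--Roch theorem no longer lifts a covering to the plane.

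Our aim is to solve the real Severi problem for hyperbolic curves, for all $d$, $g$ and $\lambda$. Put
\begin{equation}\label{eq:nu}
\begin{gathered}
\nu(\lambda)=\sum_i\Big\lfloor\frac{d_i-1}2\Big\rfloor+\sum_{\substack{i<j\\ d_i,d_j\ \mathrm{odd}}}\min(d_i,d_j),\\
\delta=\binom{d-1}2-g,\qquad t=\delta-\nu(\lambda).
\end{gathered}
\end{equation}
Theorem \ref{main} says that, apart from Klein's restrictions on $r$, the only condition for existence is $t\ge0$. It also says that the components correspond to the orderings of the even parts of $\lambda$ that exceed $t$. So there is an invariant that the abstract covering does not detect. To our knowledge, no classification valid in all degrees and genera was known before.

The proof has three parts. Proposition \ref{lines} says that every component degenerates to a union of real lines. We obtain this by minimizing an affine function on the curves with given asymptotes; fixing the boundary data and moving the curve by differentials on its normalization is a device used for Harnack curves in \cite{KO}. Proposition \ref{towers} replaces the lines by a standard arrangement of lines and nested ellipses. Proposition \ref{unique} compares the smoothings of these arrangements. As in the method of Severi and Harris, smoothings are recorded by markings of nodes. We use the exchange of markings at a triple point (compare the T-moves of \cite[\S3.2]{Ty}) together with a more restrictive real version of it.

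The deformations considered here preserve the genus, but may change the singularities. We do not address the finer classification up to rigid isotopy.

\section{Preliminaries}

\subsection{Real circles}

We regard $e$ as a vector of $\RR^3$. For a hyperbolic curve $C=\{F=0\}$, let $\Omega(C)$ be the component of $\{F\ne0\}\subset\RR^3$ containing $e$. It is a convex cone, and $C$ is hyperbolic with respect to each of its vectors \cite{Ga}. We picture it as a convex set of rays, and put $\Omega(\emptyset)=\RR^3$. A \emph{base point} is a ray of $\partial\Omega(C)$ that is a smooth point of $C$.

Puiseux expansions show that each branch of $C$ at a real point is real, smooth, and transversal to the line through $e$. Hence all irreducible components of $C$ are real. The normalization of each is divided by its real locus into two connected halves, the preimages of the half-planes of $\PP^1$. In particular, for irreducible $C$ the number $g+1-r$ is even and non-negative. The components of the real locus of the normalization $\widetilde C$ are called \emph{circles}.

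Take $e=(0,0,1)$ and write rays as $(\cos\theta,\sin\theta,y)$. A circle $X$ of degree $n$ is the graph of an analytic function $f$ with $f(\theta+n\pi)=(-1)^nf(\theta)$. Its points over $\theta$ have heights
$$f_j(\theta)=(-1)^jf(\theta+j\pi),\qquad 0\le j<n,$$
and any $f_j$ may be used in place of $f$. Put $u_X=\max_jf_j$. We say that $X$ lies \emph{inside} a circle $Y$ if $u_X>u_Y$ everywhere. Crossings of real branches are counted with multiplicity, and $X\cdot Y$ is the number of crossings of $X$ with $Y$.

\begin{lemma}\label{cross}
Let $X,Y$ be different circles of degrees $n,n'$.

\noindent(1) $X$ has at least $\lfloor(n-1)/2\rfloor$ self-crossings.

\noindent(2) If $n$ is odd and $u_X\ge u_Y$ at some point, then $X\cdot Y\ge n'$.

\noindent(3) If $n,n'$ are even and $u_X=u_Y$ at some point, then $X\cdot Y\ge\min(n,n')$.
\end{lemma}

\begin{proof}
(1) Each self-crossing gives two zeros of the functions $f-f_j$, $0<j<n$, on $[0,n\pi)$. For odd $n$ these functions are antiperiodic, so each has a zero. For even $n$ and even $j$ they have mean value zero, so each has two zeros.

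Let $h_j$ be the heights of $Y$. Then $X\cdot Y$ is the total number of zeros of the $f-h_j$ on $[0,n\pi)$. A small analytic perturbation does not increase it.

(2) We may thus assume $f(\theta_0)>u_Y(\theta_0)$. At $\theta_0+n\pi$ all heights are replaced by their negatives, so $f$ is below every $h_j$ there. Each $f-h_j$ has a zero in between.

(3) We may assume $n\ge n'$, $f(\theta_0)>u_Y(\theta_0)$ and $h_0(\theta_1)>u_X(\theta_1)$. For even $j$, the function $f-h_j$ is positive at $\theta_0$ and at $\theta_0+n\pi$. It is negative at an intermediate point congruent to $\theta_1-j\pi$ modulo $n'\pi$. This gives $n'$ zeros.
\end{proof}

The total delta invariant $\delta(C)$ is at least the number of real crossings. So (1) and (2) give $\delta(C)\ge\nu(\lambda)$. The case $\lambda=(1,\dots,1)$ of this count appears in \cite{KS}, and such minimal crossing numbers are known as minimal lengths in twisted conjugacy classes \cite{GKP}.

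\begin{definition}\label{profile}
Let $C$ be irreducible of genus $g$ and type $\lambda$.

(1) A circle is \emph{large} if its degree is even and exceeds $t$. Two even circles cross at most $t$ times, so by Lemma \ref{cross}(3) the large circles lie one inside another. The \emph{profile} of $C$ is the sequence of their degrees, ending with the innermost one.

(2) Suppose that a base point is given on a circle of degree $b$, and let $\lambda'$ consist of the other parts of $\lambda$. Put
$$t_b=\begin{cases}\delta-\nu(\lambda')-(b-2)/2=t,& b\text{ even},\\ \delta-\nu(\lambda')-(b-1)/2-(d-b),& b\text{ odd}.\end{cases}$$
By Lemma \ref{cross}, $t_b\ge0$, and any two of the other even circles cross at most $t_b$ times. So those of degree greater than $t_b$ are nested. The sequence of their degrees is the \emph{pointed profile}.
\end{definition}

In a real deformation with constant $\delta$, the real branches deform continuously as smooth real branches. Hence hyperbolicity, the type and both profiles are locally constant in such deformations.

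\subsection{Deformation theory}

Put $m(C)=\binom d2-\delta(C)$, and let $K$ be the canonical bundle of $\widetilde C$. Then $h^0(K(3))=2d+m(C)$. For an effective divisor $Z$ on $\widetilde C$ we have
\begin{equation}\label{van}
H^1(K(3)(-Z))=0
\end{equation}
whenever $Z$ has degree less than $3\deg C_i$ on each component $C_i$.

Call $C$ \emph{immersed} if all its branches are smooth. Call it \emph{mild} if its singularities are nodes, apart from at most one tacnode or ordinary triple point. We use the following standard facts.

\begin{itemize}
\item Immersed curves with given $d,\delta$ form a manifold with tangent space $H^0(K(3))$, the space of adjoint forms of degree $d$ modulo $F$ \cite{DH2,DS}.
\item At a general point of any family with constant $\delta$, the tangent space embeds into $H^0(K(3)(-R))$, where $R$ is the ramification divisor of $\widetilde C\to\PP^2$; see \cite{AC} or \cite[\S2.1]{Ty}.
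\item In the miniversal base $B_q$ of a singular point $q$, the $\delta$-constant locus $S_q$ has pure codimension $\delta_q$. Its tangent cone is supported on the linear space $T_q$ given by the conductor ideal. It is smooth if the branches at $q$ are smooth \cite{DH2}.
\end{itemize}

For a real curve let $B$ be the product of the real bases $B_q(\RR)$ at the real singular points and the complex bases $B_q$ at one point of each conjugate pair. Define $S,T\subset B$ in the same way. The next lemma is a variant of the count in \cite{DH1}.

\begin{lemma}\label{dim}
Among hyperbolic curves with $m(C)=k$, the non-nodal ones form a set of dimension at most $2d+k-1$. The non-mild ones form a set of dimension at most $2d+k-2$.
\end{lemma}

\begin{proof}
We bound the tangent space to an equisingular family at a general point. Singular branches come in conjugate pairs. So if $R\ne0$ then $\deg R\ge2$, and \eqref{van} gives two conditions.

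Let $R=0$. The values of a tangent vector $\sigma\in H^0(K(3))$ at the branches through a singular point are the normal components of the velocity of that point. Thus two tangent branches, or any three branches, give a linear relation among these values, and four branches give two. If two tangent branches have contact of order at least three, or meet a third branch, the motion of their common tangent gives a second relation among the values and first derivatives of $\sigma$. So a non-nodal curve gives one relation, and a non-mild curve gives two independent ones. They are supported on a divisor of degree at most six, which has degree at most two on any line or conic. Now apply \eqref{van}.
\end{proof}

\begin{lemma}\label{dense}
Every hyperbolic curve $C$ is a limit of nodal hyperbolic curves with the same $\delta$.
\end{lemma}

\begin{proof}
Adjoint conditions are independent in degree $d$. Hence the map from the space of real curves near $C$ to $B$ is transversal to $T$. Take a small $\delta$-dimensional disc through $C$ that is transversal to $T$. The set $S$ is a product of a manifold and complex varieties, so it is an oriented cycle whose tangent cone is a non-zero multiple of $T$. The disc therefore has an isolated intersection of non-zero index with $S$, and all nearby parallel discs meet $S$ too. So the real $\delta$-constant locus has dimension at least $2d+m(C)$ at $C$. Lemma \ref{dim} finishes the proof.
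\end{proof}

\begin{definition}
A \emph{class} is a connected component of the manifold of pairs $(C,e)$, where $C$ is immersed and hyperbolic with respect to $e$, and $d,\delta$ are fixed. A \emph{pointed class} is a connected component of the manifold of such pairs equipped with a base point. Reducible curves are allowed.
\end{definition}

The group $SL_3(\RR)$ is connected and acts transitively on $\RR^3\setminus\{0\}$ with connected stabilizers. So keeping $e$ fixed gives the same classes.

\begin{lemma}\label{product}
The pointed class of a curve is determined by the pointed class of the irreducible component carrying the base point and the classes of the other components.
\end{lemma}

\begin{proof}
Keep $e=(0,0,1)$ and the base point $(1,0,1)$ fixed. Squeeze the other components by $y\mapsto\varepsilon y$. For small $\varepsilon$, any given deformations of them take place below the base point.
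\end{proof}

\subsection{Markings and moves}

A \emph{marking} of an immersed hyperbolic curve $C$ is a set of nodes invariant under conjugation. Let $X$ be the partial normalization of $C$ in which only the marked nodes remain. We shall also let $X$ retain a real tacnode, an ordinary real triple point, or a conjugate pair of ordinary triple points.

The map $X\to\PP^2$ is a local embedding with normal bundle $\omega_X(3)$. The kernel of $\omega_X(3)\to T^1_X$ contains $K(3)(-Z)$ with finite colength, where $Z$ is the reduced preimage of the non-nodal singularities of $X$. By \eqref{van}, the deformations of the map are unobstructed and induce a versal deformation of all singularities of $X$.

In particular, as in Brusotti's theorem, we can smooth the marked nodes independently and keep the rest of $\delta$. At a real node exactly one of the two real smoothings is hyperbolic: the one that respects the orientation of the branches by $\theta$. If the node is a corner of $\Omega(C)$, this smoothing rounds the corner. Thus a marked curve determines a class, and a pointed class if it has a base point. We say that the class \emph{contains} the marked curve. Some of the marked nodes may be smoothed before the others without changing the class. By the \emph{components} of a marked curve we mean the irreducible components of its smoothing.

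The class is constant in any family in which $X$ stays nodal with the same nodes. Other branches may run over a marked node in such a family, as long as the preimages of the marked nodes stay distinct. We call this \emph{sliding}. The following moves also preserve the class. They preserve the pointed class if the base point is elsewhere.

\begin{lemma}\label{moves}
(M1) Near a real tacnode, two real nodes may be turned into a conjugate pair, and conversely, if both or neither are marked. If exactly one of the two real nodes is marked, it does not matter which.

\noindent(M2) Near a non-real triple point, if two of the three nodes are marked, it does not matter which two.

\noindent(M3) Near a real triple point, the smoothing of two of the three nodes joins the six ends in one of two cyclic patterns. Markings with the same pattern are equivalent.

\noindent(M4) A branch can be pushed across a real marked node $q$, keeping $q$ marked, if it enters the angle at $q$ that faces $e$. Any marking can be carried through a real triple point.
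\end{lemma}

\begin{proof}
By versality we may work in local models.

(M1) The hyperbolic deformations are $y^2=P(x)$, with $P\ge0$ a monic quartic. The positive quartics, those with one real double root, and the squares each form a connected set.

(M2) The discriminant of a complex triple point is irreducible.

(M3) A versal family is given by the cubics with fixed asymptotic slopes $a_1<a_2<a_3$. Its irreducible singular members are
\begin{equation}\label{cubic}
s\mapsto(x_0,y_0)+\sum_{i=1}^3\frac{c_i}{i-s}\,(1,a_i),\qquad c_i\ne0.
\end{equation}
Smoothings that respect the orientations have all $c_i$ of the same sign. This gives two connected families, one for each cyclic pattern.

(M4) Smooth $q$ first. The moving branch is then transversal to both arcs of the smoothing throughout the motion, so its marked nodes slide along them. Afterwards restore $q$. At a triple point the hypothesis holds for each of the two branches of extreme slope. If two or three nodes are marked, one of them is opposite to such a branch. If at most one is marked, sliding suffices.
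\end{proof}

\begin{lemma}\label{local}
Let $q$ be a real tacnode or ordinary triple point of a mild hyperbolic curve. Let $V\subset B_q(\RR)$ be a local connected component of the set of hyperbolic deformations with given $\delta$. Then the tangent cone of $\overline V$ at the origin contains the line $T_q$.
\end{lemma}

\begin{proof}
For a tacnode, $T_q$ is spanned by $x^2$, and $\overline V$ contains $(x^2+s)^2$ for $s\le0$. For $s\ge0$ it contains $(x^2+s)^2$ or $x^4+sx^2$.

For a triple point, $T_q$ is tangent to the one-parameter family of triangles. We first check that $\overline V$ contains a triangle. For a line and a conic, degenerate the conic. For the curves \eqref{cubic}, let two of the $c_i$ tend to zero. A chamber of smooth curves has a wall of the form \eqref{cubic}. Hyperbolic curves have no real cusps, so the discriminant is smooth along the connected family containing that wall. The whole family therefore lies in $\overline V$.

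Thus $V$ is given by a marking of a triangle. By (M4), $\overline V$ contains the triangles on both sides of the origin.
\end{proof}

\subsection{Caps and towers}

\begin{definition}
Let $D$ be a marked hyperbolic curve, possibly empty. A \emph{cap} on $D$ is a curve $E$, transversal to $D$, of one of three kinds:
\begin{itemize}
\item a \emph{line} meeting $\Omega(D)$, with no marked nodes on it;
\item a \emph{free ellipse}, whose real locus lies in $\Omega(D)$;
\item an \emph{attached ellipse}. Take an ellipse lying in $\Omega(D)$ except for an ordinary tangency at the base point of $D$. Enlarge it slightly, and mark one of the two resulting real nodes.
\end{itemize}
For an ellipse we take $e$ inside $E$, and any conjugate pairs in $E\cap D$ may be marked. A marked conjugate pair is called a \emph{mark}. In all cases the base point of $D\cup E$ is taken on $E$.
\end{definition}

\begin{lemma}\label{cap}
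The pointed class of $D\cup E$ does not change if $D$ is deformed in its class (its pointed class, if $E$ is attached) and $E$ is replaced by a cap of the same kind with the same number of marks on each component of $D$.
\end{lemma}

\begin{proof}
For lines use Lemma \ref{product}. Let $E$ be an ellipse, and smooth the marked nodes of $D$. A failure of transversality at a non-real point occurs at the conjugate point too, and has real codimension two. So marks slide along a general path of caps.

Shrink $E$ by homotheties towards a general point $o$, taken in $\Omega(D)$ in the free case and equal to the base point in the attached case. The complex conic tends to $\ell\cup\bar\ell$. Here $\ell$ is a non-real line through $o$, which can be prescribed by choosing the shape of the ellipse. Such small ellipses can follow any deformation of $D$.

It remains to permute the marks by moving $\ell$ in its half-plane. Projection from $o$ has only real points over $\RR\PP^1$; for $o\in\partial\Omega(D)$ this holds by continuity. So each component that it does not contract gives a connected covering of the half-plane. A non-real line has only one real point, so no non-real flex tangent or multiple tangent passes through a general $o$. The monodromy group is therefore generated by transpositions, and is the product of the symmetric groups of the components.
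\end{proof}

\begin{lemma}\label{transfer}
Let $E$ be an elliptic cap on $D$. The following changes preserve the pointed class.

\noindent(1) Let $z$ be an unmarked non-real node of $D$, not lying on a line to which $E$ is attached. Suppose that $E$ has two different marks, lying respectively on the components of the two branches at $z$. Remove one of them and mark $z,\bar z$.

\noindent(2) Let $D=D_0\cup E'$, where $E'$ is an elliptic cap on $D_0$ and $E$ is attached to $E'$. Let $X$ be a component of $D_0$ with an unmarked conjugate pair in $X\cap E'$. Suppose that $E$ has a mark on the component of $D$ containing $X$. Remove this mark and add a mark in $X\cap E'$.
\end{lemma}

\begin{proof}
(1) Choose a small ellipse passing close to $z$, with $\ell$ close to the line $oz$. By Lemma \ref{cap} we may place the two marks near $z$. Apply (M2).

(2) Lemmas \ref{product} and \ref{cap} let us choose convenient positions. Arrange that $X$ has a smooth point $w$ on $\partial\Omega(D_0)$. If $E'$ is attached at $o$, arrange also that the open segment $ow$ lies in $\Omega(D_0)$. If $o\in X$, then $X$ is not a line, since it meets $E'$ in non-real points; so we can take $w$ near $o$. Otherwise move $X$ by a projective transformation.

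Take for $E'$ an ellipse that nearly touches $X$ at $w$; in the attached case take a thin one around $ow$. Take $E$ very close to $E'$, attached near $w$. Each ellipse meets $X$ in a conjugate pair near $w$. We may assume that the pair on $E$ is marked and the pair on $E'$ is not. Push both ellipses across $X$ near $w$, using (M1).

Smooth the marked real node of $E\cap E'$. Near $w$ the resulting curve has an inner and an outer strand, which are interchanged at the remaining real node. The curve $X$ crosses both strands transversally in two places, and the crossings on the inner strand are marked. Move the attachment along $E'$ past both places. By sliding, both marked crossings end up on the outer strand. Restore the node, and pull the ellipses back using (M1). The mark now lies on $E'$.
\end{proof}

\begin{definition}
A \emph{tower} is a marked nodal curve obtained from the empty curve by adding caps, called its \emph{layers}. It splits into \emph{chains}, each consisting of a line or a free ellipse followed by attached ellipses. The \emph{list} of the tower is the sequence $(n_1,\dots,n_r)$ of the degrees of its chains.
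\end{definition}

In the smoothing, the $i$-th chain gives one circle of degree $n_i$, and later even circles lie inside earlier ones. The smoothing is irreducible exactly when the marks connect all the chains; the tower is then called \emph{connected}. If there are $M$ marks, its genus is $g=2M-r+1$. A line cap meets the earlier layers only in real points. So the number of unmarked real nodes is
\begin{equation}\label{rho}
\rho=\sum_i\Big\lfloor\frac{n_i-1}2\Big\rfloor+\sum_{n_i\ \mathrm{odd}}(n_1+\dots+n_{i-1}).
\end{equation}
Call a list \emph{sorted} if it starts with its odd parts in increasing order. In that case $\rho=\nu(\lambda)$.

\section{The Result}

Fix $e$, and let $H_{d,g}(\lambda)$ be the space of all irreducible curves of degree $d$ and genus $g$ that are hyperbolic with respect to $e$ and have type $\lambda=(d_1,\dots,d_r)$. Arbitrary singularities are allowed. Let $t$ be as in \eqref{eq:nu}.

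\begin{theorem}\label{main}
The space $H_{d,g}(\lambda)$ is non-empty if and only if $g+1-r$ is even and non-negative and $t\ge0$. In this case the profile gives a bijection between its connected components and the distinct orderings of the even parts of $\lambda$ that exceed $t$.
\end{theorem}

\begin{proof}
We have seen that the conditions are necessary. Assume that they hold and that $d>1$. Then $\lambda\ne(1,\dots,1)$. Take a tower with a sorted list, with the even parts in any order. Its last layer is an ellipse, which meets every other chain in non-real points. We have $M=(g+r-1)/2\ge r-1$, and the inequality $\rho\le\delta$ says that there are at least $M$ conjugate pairs of nodes. So there is a connected marking with $M$ marks. This realizes every profile.

Uniqueness rests on three propositions, each of which is used in the proof of the next.

\begin{proposition}\label{lines}
Every pointed class contains a marked nodal union of real lines.
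\end{proposition}

\begin{proposition}\label{towers}
Every pointed class contains a tower.
\end{proposition}

\begin{proposition}\label{unique}
A class of irreducible curves is determined by its genus, type and profile.
\end{proposition}

By Proposition \ref{unique} and Lemma \ref{dense}, the curves in $H_{d,g}(\lambda)$ with a given profile have a dense connected subset. Since the profile is locally constant, they form a connected component.
\end{proof}

\begin{remark}
If the different even parts greater than $t$ have multiplicities $k_1,\dots,k_s$, the number of components is $(k_1+\dots+k_s)!/(k_1!\cdots k_s!)$. In particular it is one when $t\ge d/2$. For $\delta=0$ the only type is $(2,\dots,2)$ or $(2,\dots,2,1)$, and we recover Nuij's connectedness theorem for plane curves. For $d=10$ and $\lambda=(4,6)$ we have $\nu=3$. There are two components for $\delta=3,5$ and one for $\delta=7,9,\dots,35$.
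\end{remark}

\subsection{Proof of Proposition \ref{lines}}

Take a general member of the pointed class $\CK$. Choose affine coordinates $(1,x,y)$ so that $e=(0,0,1)$, the line at infinity is transversal to the curve, and the base point lies over $\theta=\pi/2$. The branches at infinity are
$$y_i(x)=a_ix+b_i+c_i/x+\cdots,\qquad a_1<\dots<a_d,$$
and the base point is $(0,1,a_d)$. Since $H^1(K(1))=0$, the map $(a,b)$ is a submersion on the manifold of immersed curves with given $\delta$. So we may assume that $(a,b)$ is general.

Put $\Gamma=\prod(y-a_ix-b_i)$. The curves with these asymptotes form the affine space
$$\CA=\{\Gamma+G:\ G\in\RR[x,y],\ \deg G\le d-2\},$$
and all of them are reduced. Let $\Sigma_k\subset\CA$ be the set of non-mild hyperbolic curves with $m=k$. By Lemma \ref{dim} and Sard's theorem we may assume that
\begin{itemize}
\item $\Gamma$ is nodal;
\item $\dim\Sigma_k\le k-2$ for all $k$;
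\item $\CA$ is transversal to every equisingular stratum of mild curves.
\end{itemize}

Let $W=\CK\cap\CA$, with base point $(0,1,a_d)$, and let $Z$ be its closure in $\CA$. It suffices to prove that $\Gamma\in Z$. For $F\in\CA$ let $T(F)$ be the space of real adjoint polynomials $G$ of degree at most $d-2$. The map $G\mapsto G\,dx/F_y$ identifies it with the real sections of $K(1)$. The set $W$ is a manifold with tangent spaces $T(F)$.

\begin{claim}\label{lsc}
If $v\in T(F_0)$, then the distance from $v$ to $T(F)$ tends to zero as $F\to F_0$.
\end{claim}

\begin{claim}\label{min}
If a smooth function $\varphi$ on $\CA$ has a local minimum on $Z$ at $F$, then $d\varphi$ vanishes on $T(F)$.
\end{claim}

Granting the claims for the moment, consider
$$\Phi(F)=\sum y_i(x)^2-\sum(a_ix+b_i)^2=2\sum a_ic_i.$$
It does not depend on $x$, and equals $-2$ times the coefficient of $y^{d-2}$ in $G$. On $Z$ the roots $y_i(x)$ are real for real $x$. An upper bound for $\Phi$ thus bounds all roots for $x\in[0,1]$, and hence all coefficients of $F$. So $\Phi$ attains its minimum on $Z$ at some $F$.

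Suppose that $F$ has a component of degree at least two. Its normalization carries a real differential with simple poles of residues $1$ and $-1$ at two points at infinity, and no other poles. These points have different slopes $a_i\ne a_j$. On the corresponding vector of $T(F)$ we get $d\Phi=\pm2(a_i-a_j)\ne0$, contrary to Claim \ref{min}. Hence $F=\Gamma$. \qed

\begin{proof}[Proof of Claim \ref{lsc}]
This is the usual semicontinuity of adjoint ideals. By the curve selection lemma it is enough to consider an analytic arc $F_s$. Complexify it and normalize the total space of the family of projective curves. For small $s\ne0$ the fiber $X_s$ is the normalization of $\{F_s=0\}$. The fiber $X_0$ is generically reduced and Cohen--Macaulay, so it is a partial normalization of $\{F_0=0\}$. Thus $v$ gives a section of $\omega_{X_0}(1)$. As $H^1(\omega_{X_0}(1))=0$, it extends to nearby fibers. The trace map turns the extension into adjoint polynomials $v_s\to v$. Take their real parts.
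\end{proof}

\begin{proof}[Proof of Claim \ref{min}]
First let $F$ be mild. Versality and transversality show that $\CA\to B$ is a submersion at $F$, and $T(F)$ is the preimage of $T$ under its differential. Near $F$, the set $W$ is the preimage of a union of products of local components of $\delta$-strata. We have $T_q=0$ for a node. By Lemma \ref{local} the tangent cone of $Z$ at $F$ contains the linear space $T(F)$, and the claim follows.

In general, take a counterexample $(\varphi,F_0)$ with $k=m(F_0)$ maximal. Adding $|F-F_0|^2$ to $\varphi$ makes the minimum strict. Choose $v\in T(F_0)$ with $d\varphi(v)\ne0$, and a linear projection $\pi$ of $\CA$, with origin $F_0$, onto $T(F_0)$. By Claim \ref{lsc} and semicontinuity of $\delta$, there is a small closed ball $U$ around $F_0$ such that for every $F\in Z\cap U$:
\begin{itemize}
\item $m(F)\ge k$ and $\pi(T(F))=T(F_0)$;
\item some $v_F\in T(F)$ satisfies $\pi(v_F)=v$ and $d\varphi_F(v_F)\ne0$.
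\end{itemize}
Choose $\varepsilon>0$ with $\varphi>\varphi(F_0)+\varepsilon$ on $Z\cap\partial U$.

Let $\bar\pi:\CA\to T(F_0)/\RR v\cong\RR^{k-1}$ be induced by $\pi$. The semialgebraic set $\bar\pi(\Sigma_k)$ has dimension at most $k-2$, whereas $\bar\pi$ is a submersion on $W\cap U$. So there is $F_1\in W\cap U$ with $\varphi(F_1)<\varphi(F_0)+\varepsilon$ and $\bar\pi(F_1)$ outside the closure of $\bar\pi(\Sigma_k)$. Take a smooth $\chi:\RR^{k-1}\to[0,1]$ equal to $1$ at $\bar\pi(F_1)$ and to $0$ on $\bar\pi(\Sigma_k)$. Put $\psi=\varphi-\varepsilon\,\chi\circ\bar\pi$.

The minimum of $\psi$ on $Z\cap U$ is less than $\varphi(F_0)$. It is therefore attained at a point $F_2\notin\partial U\cup\Sigma_k$. Since $\bar\pi(v_{F_2})=0$, we have $d\psi(v_{F_2})=d\varphi(v_{F_2})\ne0$. So $(\psi,F_2)$ is another counterexample. But either $F_2$ is mild or $m(F_2)>k$, and both are impossible.
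\end{proof}

\subsection{Proof of Proposition \ref{towers}}

We use induction on $d$. It is enough to find in the pointed class $\CK$ a curve $D\cup E$ with $E$ a cap. Indeed, $D$ can then be deformed to a tower, and the cap follows by Lemma \ref{cap}. If the component carrying the base point is a line, it is already a cap. Assume that it is not.

By a \emph{configuration} we mean a marked curve $C'\cup L$ in $\CK$ of the following form. The curve $C'$ is immersed, hyperbolic and unmarked, and $L$ is a real line meeting $\Omega(C')$. The set $A\subset C'\cap L$ of marked nodes contains an end $z$ of the chord $L\cap\Omega(C')$. The vector $e$ lies in $\Omega(C')$ on one side of $L$, and the base point is next to the corner $z$ of $\Omega(C'\cup L)$. Since $z$ is smoothed, the base point may be taken on either side of this corner.

\medskip
\emph{Step 1: Configurations exist.} Take a marked union of lines as in Proposition \ref{lines}, with base point $p$ on the line $L$. By assumption $L$ has a marked node $z=L\cap L'$; choose a ray representing it. Every other line is given by a linear form positive at $e$ and $p$. The vectors $e,p,z$ are independent, so we can move these forms one at a time, keeping them positive at $e$ and $p$, until they are positive at $z$ as well.

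Each line has to cross $z$ at most once. We let it cross in a position that cuts through the angle between $L$ and $L'$ containing $e$, with $e$ and $p$ on the same side. For general paths only ordinary triple points occur. By (M4) the marking follows, and $z$ stays marked. In the end $p$ lies on an edge of $\Omega$ ending at $z$. Smooth all marked nodes off $L$.

\medskip
\emph{Step 2: Moving $C'$.} Choose a configuration with $|A|$ minimal, and a vector $e'\in L\cap\Omega(C')$. Move $(C',e',z)$ along a general path in its pointed class, and let $L$ be the line $e'z$. It stays transversal to all branches of $C'$ and meets them in real points. So $A$ slides along, unless two of its points run into a singular point $q$ of $C'$.

For a general path, such a $q$ is a node and is the only singular point on $L$ at that moment. The line $L$ meets each of the two arcs of the smoothing of $q$ once. So the two markings consisting of $q$ and one of the nearby points of $L$ realize both patterns in (M3). We could therefore replace the two points of $A$ by one of these markings and smooth $q$, which would decrease $|A|$.

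Hence no collision occurs. By induction we may assume that $C'$ is replaced by a tower $D\cup E$ with last layer $E$, and that $z$ is any general point of $E\cap\Omega(D)$.

\medskip
\emph{Step 3: Producing a cap.} There are three cases.

\emph{Case 1: $E$ is a free ellipse.} Move $E$ inside $\Omega(D)$, keeping it secant to $L$, until it is nearly tangent to $L$ and lies almost entirely on the side of $e$. Keep the base point on the long arc of $E$. If $z$ is the only marked point of $E\cap L$, then $E$ is an attached cap on $D\cup L$. If both points are marked, (M1) makes $E$ a free cap on $D\cup L$.

\emph{Case 2: $E$ is an attached ellipse.} Let $q_1,q_2$ be the real points of $E\cap D$. They are the ends of the arc $E\cap\Omega(D)$. Starting from $z$, follow this arc away from the side of $e$, and let $q_1$ be the end that is reached. By Step 2 we can move $z$ close to $q_1$. Then $E$, $L$ and $D$ bound a small triangle with vertices $z$, $q_1$ and $z'\in L\cap D$.

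The markings $\{z,q_1\}$ and $\{z,z'\}$ of this triangle have the same pattern. Indeed, both join the two sides of the corner of $\Omega$ directly through $z$, and a cyclic permutation of three strands is determined by one of its values. We now use (M1) to choose which $q_i$ is marked, and then apply (M3).
\begin{itemize}
\item If $z'$ is unmarked, let $q_1$ be marked and replace $\{z,q_1\}$ by $\{z,z'\}$.
\item If $z'$ is marked, let $q_2$ be marked and replace $\{z,z'\}$ by $\{z,q_1\}$.
\end{itemize}
Now both or neither of $q_1,q_2$ are marked. By (M1) we can pull $E$ off $D$, and we are in Case 1.

\emph{Case 3: $E$ is a line.} Then $z$ is the only marked node on $E$. Smoothing the marked nodes of $D\cup L$ gives a new configuration, in which $E$ plays the role of $L$ and $|A|=1$. Apply Steps 2 and 3 to it. If Case 3 occurs again, we get two lines that are joined to each other and to nothing else. So the base point lies on a component that is a conic. By Lemma \ref{product} this conic can be made a free cap without marks. \qed

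\subsection{Proof of Proposition \ref{unique}}

We first show that the position of the marks in a tower does not matter.

\begin{lemma}\label{marks}
Connected towers with the same list and the same number of marks lie in the same pointed class.
\end{lemma}

\begin{proof}
We use induction on the number of ellipses. For $d>1$ the last layer $E$ is an ellipse. If it is the only one, connectedness determines the marking, and Lemmas \ref{product} and \ref{cap} apply.

Otherwise let $E'$ be the previous ellipse, and let $D_1=D_0\cup E'$ be the tower ending with $E'$. Each line added between $E'$ and $E$ has exactly one mark, unless $E$ is attached to it. So only the marking of $D_1$ and the marks in $E\cap D_1$ can vary.

\emph{Step 1: $D_1$ can be made connected.} Let $X$ be a component of $D_1$ not containing $E'$. All points of $X\cap E'$ are non-real and unmarked, and $E$ has a mark on $X$. If $E$ also has a mark on the component of $E'$, apply Lemma \ref{transfer}(1). Otherwise $E$ is attached to $E'$, and we apply Lemma \ref{transfer}(2). Either way $X$ becomes joined to $E'$, and the tower stays connected.

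\emph{Step 2.} Let $j$ be the number of marks in $E\cap D_1$. Put $j_0=0$ if $E$ is attached to $E'$, and $j_0=1$ otherwise. We claim that $j$ can be decreased if $j>j_0$ and $D_1$ has an unmarked conjugate pair. For $j\ge2$ this is Lemma \ref{transfer}(1).

Let $j=1$ and $j_0=0$. Then $D_0$ contains an ellipse, since otherwise connectedness of $D_1$ would force all its pairs to be marked. This ellipse is linked to $E'$ twice, either by two conjugate pairs or by a pair and an attachment. So $D_1$ has a connected marking, with the same number of marks, that omits one of these pairs. By induction and Lemma \ref{cap} we may pass to this marking. Now apply Lemma \ref{transfer}(2).

In the end either $j=j_0$ or all pairs of $D_1$ are marked. Thus $j$ is determined by the list and the total number of marks. The induction hypothesis for $D_1$, with Lemmas \ref{product} and \ref{cap}, finishes the proof.
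\end{proof}

We prove Proposition \ref{unique} by induction on $r$. For $r=1$ it follows from Proposition \ref{towers} and Lemma \ref{marks}. Let $r>1$. A connected tower cannot end with a line. So by Proposition \ref{towers} a circle carrying a base point has degree $b\ge2$.

\begin{claim}\label{pointed}
A pointed class of irreducible curves is determined by $g$, $\lambda$, $b$ and the pointed profile.
\end{claim}

\begin{proof}
Take a tower in the class. Its last chain has degree $b$. Let $D$ be the tower formed by the other chains, of type $\lambda'$. By repeated use of Lemma \ref{cap}, the last chain follows any deformation of $D$ in its unpointed class.

If $D$ consists of lines, the list is determined and Lemma \ref{marks} applies. Otherwise, the lines that come after the last ellipse of $D$ are separate components of $D$. By Lemma \ref{product} we can move them to the beginning of the list. Then $D$ admits connected markings.

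Let $M$ be the total number of marks, and let $c\ge1$ be the number of conjugate pairs of nodes lying on the last chain. The number $c$ depends only on $b$ and $d$. By Lemma \ref{marks} we may assume that $D$ is connected and has $\max(r-2,M-c)$ marks. This determines the genus of $D$. We check that its profile is determined too.

If $D$ has $M-c$ marks, all pairs on the last chain are marked. By \eqref{rho} we get $\delta(D)-\nu(\lambda')=t_b$, where $\delta(D)$ refers to the smoothing. So the profile of $D$ is the given pointed profile.

If $D$ has $r-2$ marks, they join its chains into a tree. Two even chains of degrees $n,n'$ meet in $nn'/2$ conjugate pairs, at most one of which is marked. Hence $\delta(D)-\nu(\lambda')\ge nn'-2\ge\min(n,n')$. So $D$ has at most one large circle.

By induction the class of $D$ is determined. Any two pointed classes with the given invariants therefore contain towers with the same list, and Lemma \ref{marks} applies.
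\end{proof}

Let $\CK$ be a class of irreducible curves. Define $n$ as follows. If there are large circles, $n$ is the degree of the innermost one. Otherwise $n$ is the greatest even part of $\lambda$, or the greatest part if all parts are odd.

It suffices to find in $\CK$ a curve with a base point on a circle of degree $n$. Indeed, its pointed profile is then determined by the profile, since either $t_n=t$ or there are no even parts. Claim \ref{pointed} then applies.

Start with any base point, on a circle of degree $b\ne n$. We shall construct a curve with the same invariants as in Claim \ref{pointed}, for which $\partial\Omega$ also contains an arc of a second prescribed circle. By the claim this curve belongs to $\CK$, so we may move the base point to the second circle.

In each case we give a nodal hyperbolic union of rational curves, with some marked real nodes. It has $r$ components, of the required degrees, which are connected through non-real nodes. It has at most $\delta$ unmarked real nodes. As in the proof of Theorem \ref{main}, marking $(g+r-1)/2$ suitable conjugate pairs then gives an irreducible curve of genus $g$.

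\emph{Case 1: $b$ is even.} A large circle carrying a base point is the innermost large circle. So $b\le t$. Take a tower with a sorted list that ends with $n,b$ and has the given order of large parts. Shrink the last chain by a homothety. Move it to a general point of the ellipse preceding it, so that this ellipse cuts through all its $b/2$ ellipses. This creates $b$ real nodes, which we leave unmarked. Their total number is $\nu(\lambda)+b\le\delta$. Both of the last two chains now appear on $\partial\Omega$. The last ellipse still meets every other chain in non-real points.

\emph{Case 2: $b$ is odd and $\lambda$ has an even part.} Take the list consisting of the other odd parts in increasing order, then $b$, then the even parts in an order extending the pointed profile. Since $b\ge3$, the chain of degree $b$ ends with an ellipse. Shrink all the even chains together, and move them across this ellipse as in Case 1. The number of new real nodes is the sum of the even parts. By \eqref{rho} the number of unmarked real nodes becomes
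\begin{equation}\label{count}
\nu(\lambda')+\frac{b-1}2+d-b=\delta-t_b\le\delta.
\end{equation}
Both the chain of degree $b$ and an even chain appear on $\partial\Omega$. If the latter does not have degree $n$, continue with Case 1.

\emph{Case 3: all parts are odd.} Here $3\le b<n$. For general $\alpha$ consider the rational hyperbolic curves
\begin{align*}
X_n&:\ u\mapsto(\cos nu,\ \sin nu,\ \cos u),\\
X_b&:\ v\mapsto(\cos(bv+\alpha),\ \sin(bv+\alpha),\ \cos v),
\end{align*}
of degrees $n$ and $b$. Their real intersections are given by $v=\pm u$ and $(n\mp b)u\equiv\alpha\pmod{2\pi}$. There are $2n$ solutions, which give $n$ points of $\RR\PP^2$. In the same way the curves have $(n-1)/2$ and $(b-1)/2$ real self-crossings. All these crossings are transversal. Each curve meets the line $y=0$ in a single real point, transversally.

Take a tower whose list consists of the remaining parts in increasing order, and squeeze it towards this line by $y\mapsto\varepsilon y$. It meets each of $X_n,X_b$ in $d-n-b$ real points. Perturb the two parametrizations so that the union is nodal. The number of unmarked real nodes is again \eqref{count}. By B\'ezout's theorem $X_n$ meets each of the other curves in non-real points. Before the perturbation $X_n$ and $X_b$ both reach the maximal height $y=1$, at different points. So both appear on $\partial\Omega$.

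This proves Proposition \ref{unique}. \qed

\begin{thebibliography}{99}
\bibitem{AC} E. Arbarello, M. Cornalba, Su una congettura di Petri, Comment. Math. Helv. 56 (1981), 1--38.
\bibitem{CHT} K. Christ, X. He, I. Tyomkin, On the Severi problem in arbitrary characteristic, Publ. Math. IH\'ES 137 (2023), 1--45.
\bibitem{DS} T. Dedieu, E. Sernesi, Equigeneric and equisingular families of curves on surfaces, Publ. Mat. 61 (2017), 175--212.
\bibitem{DH1} S. Diaz, J. Harris, Geometry of the Severi variety, Trans. Amer. Math. Soc. 309 (1988), 1--34.
\bibitem{DH2} S. Diaz, J. Harris, Ideals associated to deformations of singular plane curves, Trans. Amer. Math. Soc. 309 (1988), 433--468.
\bibitem{Ga} L. G{\aa}rding, An inequality for hyperbolic polynomials, J. Math. Mech. 8 (1959), 957--965.
\bibitem{GKP} M. Geck, S. Kim, G. Pfeiffer, Minimal length elements in twisted conjugacy classes of finite Coxeter groups, J. Algebra 229 (2000), 570--600.
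\bibitem{Ha} J. Harris, On the Severi problem, Invent. Math. 84 (1986), 445--461.
\bibitem{HV} J. W. Helton, V. Vinnikov, Linear matrix inequality representation of sets, Comm. Pure Appl. Math. 60 (2007), 654--674.
\bibitem{Jo} J. Josi, Real nodal sextics without real nodes, arXiv:1704.00950.
\bibitem{KO} R. Kenyon, A. Okounkov, Planar dimers and Harnack curves, Duke Math. J. 131 (2006), 499--524.
\bibitem{KS} M. Kummer, K. Shaw, The separating semigroup of a real curve, arXiv:1707.08227.
\bibitem{LLS} J. Li, Y. Li, H.-Y. Sun, Symplectic isotopy of nodal plane curves and fillings of transverse links, arXiv:2612.45384.
\bibitem{MO} G. Mikhalkin, S. Orevkov, Rigid isotopy of maximally writhed links, arXiv:1902.03910.
\bibitem{Na} S. M. Natanzon, Real meromorphic functions on real algebraic curves, Dokl. Akad. Nauk SSSR 297 (1987), 40--43.
\bibitem{Nu} W. Nuij, A note on hyperbolic polynomials, Math. Scand. 23 (1968), 69--72.
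\bibitem{Sh} V. Shevchishin, On the local Severi problem, Int. Math. Res. Not. 2004, no. 5, 211--237.
\bibitem{Ty} I. Tyomkin, On Severi varieties on Hirzebruch surfaces, Int. Math. Res. Not. 2007, no. 23.
\end{thebibliography}

\end{document}
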